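\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\trip}{\mathsf{P}}
\newcommand{\AU}[1]{\mathbf{AU}\langle #1\rangle}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sub}{Sub}
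\DeclareMathOperator{\Ult}{Ult}
\newcommand{\Id}{\mathsf{Id}}

\begin{document}

\title{Base-independent toposes are arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vickers showed that an extension $\thT_0\subset\thT_1$ of contexts for arithmetic universes (AUs) gives a classifying topos $\cS[\thT_1/M]$ for each model $M$ of $\thT_0$ in an elementary topos $\cS$ with natural numbers object, and that these classifiers are stable under pseudopullback.

We prove that this property characterizes context extensions. If an assignment of bounded $\cS$-toposes to the pairs $(\cS,M)$ is stable up to equivalence, even just along bounded geometric morphisms, then it consists of the classifiers for a single finite extension of $\thT_0$. Neither definability nor coherence is assumed.

Two related characterizations are proved on the way. A construction of objects commutes with inverse image functors iff it is an AU construction, as Vickers conjectured. A sentence of higher-order logic is preserved by inverse image functors and reflected by surjections iff it is equivalent to one AU sequent.

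Maths Subject Classification: 18B25; 03G30, 18C30, 03C40

Keywords: arithmetic universe, classifying topos, free topos, gluing, tripos
\end{abstract}

\section{Introduction}\label{sec:intro}

Some generalized spaces do not belong to any one universe of sets. The real line can be built as a bounded topos over every elementary topos $\cS$ with natural numbers object (nno), and pseudopullback along a geometric morphism $\cS'\to\cS$ turns the version over $\cS$ into the version over $\cS'$. Other spaces, such as the spectrum of a distributive lattice, behave in the same way once a parameter in $\cS$ has been supplied.

Vickers~\cite{Vic17} accounts for such examples by means of arithmetic universes. The parameter is a model $M$ of a \emph{context} $\thT_0$, a kind of finite sketch for AUs, and the points of the space are the expansions of $M$ to a larger context $\thT_1$. His main theorem, local representability, says that the classifying toposes $\cS[\thT_1/M]$ transform by pseudopullback. Hazratpour and Vickers~\cite{HV20} went on to show that (op)fibration structure passes from the extension to its classifiers.

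Both results lead from contexts to toposes, and they leave open how much is lost by working only with contexts. One might expect a great deal to be lost. A site can be described using power sets and arbitrary quantifiers, and its topos may be stable under change of base even though the site is not. It is not even evident that a stable family of toposes needs to have a uniform description. Our main result, Theorem~\ref{thm:main}, is that nothing is lost, so that Vickers's theorem becomes an equivalence.
\begin{quote}\itshape
Assign a bounded $\cS$-topos $\cE(M)$, in any manner, to each model $M$ of $\thT_0$ in each elementary topos $\cS$ with nno. The assignment is stable under pseudopullback iff there is one context extension $\thT_0\subset\thT_1$ such that $\cE(M)\simeq\cS[\thT_1/M]$ for all $\cS$ and $M$.
\end{quote}
It matters here that all elementary toposes are allowed as bases. If only bases over $\mathbf{Set}$ were allowed, then every Grothendieck topos would give a stable family, whereas there are only countably many contexts.

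The same question can be asked with objects in place of toposes. Vickers~\cite[footnote~9]{Vic22} conjectures, informally, that the AU constructions are exactly the geometric constructions available in every elementary topos with nno. Theorem~\ref{thm:objects} proves this for constructions of objects. For morphisms it is true of their graphs (Lemma~\ref{lem:graph}), and Example~\ref{ex:ack} shows why that qualification is needed.

It can also be asked for axioms. Over the fixed base $\mathbf{Set}$, Caramello~\cite{Car11} proved that a class of structures is axiomatizable in infinitary geometric logic iff it is closed under inverse images and descends along jointly surjective families. Over varying bases, Henry~\cite{Hen13} studies methods for showing that particular higher-order properties are preserved by inverse images. Theorem~\ref{thm:axioms} is a base-independent counterpart of Caramello's theorem, in which the axiomatization is finite.

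In Section~\ref{sec:base} we collect facts about change of base, and show that a stable assignment is automatically definable in higher-order logic. Section~\ref{sec:constr} treats objects, by gluing the free topos along a functor with arithmetic values. This descends from Freyd's gluing argument~\cite{LS86}, and the idea of internalizing that argument for finite fragments is found in Makkai's proof that $\N$ is projective in the free topos~\cite{FLS26}. The conclusion resembles Feferman's characterization of $\Sigma$-formulae by their persistence under end extensions~\cite{Fef68}. Section~\ref{sec:axioms} treats axioms, by a topos version of the sandwich argument for $\forall\exists$-sentences~\cite{Kei60}. Section~\ref{sec:spaces} reduces general bundles to the case of axioms.

\subsection{Contexts and their classifiers}

From now on \emph{topos} means elementary topos with nno. Our metatheory is classical, with choice, and toposes are small (relative to a universe, if one wishes to include $\mathbf{Set}$). A functor is \emph{lex} if it preserves finite limits. Composition is written in applicational order. References of the form B3.3.6 are to~\cite{Joh02}.

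We recall what we need from~\cite{Vic19}. An AU is a pretopos with parametrized list objects. Toposes are AUs, and both inverse image functors and logical functors are AU-functors. An \emph{extension} of a sketch adjoins, in finitely many steps, nodes, edges, commutativities, and fresh universals for finite limits, finite colimits and list objects. Every node has an identity edge. A \emph{context} $\thT$ is an extension of the empty sketch. We use non-strict models. By~\cite[Proposition~1]{Vic17}, this makes no difference to statements up to equivalence.

A model $M$ of $\thT$ extends, essentially uniquely, to an AU-functor $Z\mapsto Z(M)$ on the classifying AU $\AU{\thT}$. Any finite diagram in $\AU{\thT}$ can be made part of $\thT$ by an \emph{equivalence extension}, which does not change the models. A \emph{sequent} is a monic $m$ in $\AU{\thT}$, and $M$ \emph{satisfies} it if $m(M)$ is invertible. Imposing a sequent is a context extension. So is adjoining an object, or adjoining a subobject of an object of $\AU{\thT}$.

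We write $f^\bullet$ for pseudopullback along a geometric morphism $f$.

\begin{theorem}[{\cite[Theorem~29, Proposition~30, Theorem~31]{Vic17}}]\label{thm:vickers}
Let $\thT_0\subset\thT_1$ be a context extension and $M$ a model of $\thT_0$ in $\cS$. There is a bounded $\cS$-topos $\cS[\thT_1/M]$ such that, for every $q\colon\cH\to\cS$, the category of morphisms $\cH\to\cS[\thT_1/M]$ over $\cS$ is naturally equivalent to that of expansions of $q^*M$ to $\thT_1$. For every $f\colon\cS'\to\cS$ we have, compatibly with the generic models,
\[
 \cS'[\thT_1/f^*M]\simeq f^\bullet\,\cS[\thT_1/M].
\]
\end{theorem}

\begin{definition}
A \emph{bundle} over a context $\thT$ assigns a bounded $\cS$-topos $\cE(M)$ to each model $M$ of $\thT$ in each topos $\cS$. It is \emph{stable} along $f\colon\cS'\to\cS$ if, whenever $M'\cong f^*M$, there exists an equivalence $\cE(M')\simeq f^\bullet\cE(M)$ over $\cS'$.

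Likewise a \emph{construction} assigns an object $X(M)$ of $\cS$, and is stable along $f$ if $X(M')\cong f^*X(M)$ whenever $M'\cong f^*M$.

A bundle or construction is \emph{geometric} if it is stable along every $f$.
\end{definition}

The equivalences and isomorphisms here are only required to exist.

\section{Remarks on change of base}\label{sec:base}

\subsection{Presentations and logical functors}\label{sec:pres}

A \emph{presentation} in $\cS$ is an internal category $\cC$ together with a monic $m$ in the topos $\widehat{\cC}$ of internal presheaves. It is a finite diagram in $\cS$. It presents the largest subtopos $\Sh(\cC,m)$ of $\widehat{\cC}$ in which $m$ becomes invertible. By the relative Giraud theorem (B3.3.4) every bounded $\cS$-topos has a presentation, with $m$ the generic dense monic for a site. The site can be taken subcanonical, and in the localic case $\cC$ can also be taken to be a poset. By B3.2.14 and A4.5.14(e),
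\begin{equation}\label{eq:pb}
 f^\bullet\Sh(\cC,m)\simeq\Sh(f^*\cC,f^*m).
\end{equation}

For a logical functor $L\colon\cS\to\cS'$ put $L_\sharp\Sh(\cC,m)=\Sh(L\cC,Lm)$. Sheaves and sheafification are defined in the internal logic, so $L$ carries diagrams in the first topos to diagrams in the second. By Diaconescu's theorem (B3.2.7), geometric morphisms between presented $\cS$-toposes, their composites and their 2-cells are also described by finite diagrams in $\cS$, subject to conditions in the internal logic. Hence $L_\sharp$ acts on these too. In particular it preserves equivalences, and so is independent of the presentation. When $f^*$ is logical we have $f^\bullet\simeq(f^*)_\sharp$.

Given toposes $\cS_d$ indexed by a directed set, their \emph{filter product} is the filtered colimit over $d_0$ of the products $\prod_{d\geq d_0}\cS_d$. It is a topos. A finite diagram in it is a family of diagrams defined for all large $d$, and satisfies a sentence of the internal logic iff its components do for all large $d$. Thus an equivalence between presented toposes over the filter product gives equivalences over $\cS_d$ for all large $d$. Families of logical functors, or of geometric morphisms, induce the same between filter products. If every $\cS_d$ is $\cS$ we write $\cS^\dagger$ for the filter product and $\Delta\colon\cS\to\cS^\dagger$ for the diagonal, which is logical and faithful.

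Let $p\colon\cE\to\cS$ be bounded. An object $H$ is a \emph{bound} if every object of $\cE$ is a subquotient of some $p^*Z\times H$. It suffices to check this for one object, the sheafified sum of the representables. If $p$ is localic, we call $H\rightarrowtail p^*Z$ a \emph{base} if the corresponding map $Z\to p_*\Omega$ generates the frame under joins. Each property is witnessed by a finite diagram satisfying an internal condition. Therefore both are preserved by $L_\sharp$, and both pass from a filter product to all large $d$.

\subsection{The free topos on a model}

Fix a context $\thT$. Its models are those of a finite higher-order theory, whose syntactic topos~\cite{LS86} we call $\cF$. This is a countable topos with a generic model $G$. Each model $M$ in a topos $\cS$ gives an essentially unique logical functor $L_M\colon\cF\to\cS$ with $L_MG\cong M$.

An object $X$ of $\cF$ gives a construction $X(M)=L_MX$, and a bounded $\cF$-topos $\cE$ gives a bundle $\cE(M)=(L_M)_\sharp\cE$. We call a construction or bundle \emph{definable} if it agrees with one of these, up to isomorphism or equivalence at each $M$.

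\begin{proposition}\label{prop:def}
A bundle or construction that is stable along bounded geometric morphisms is definable and geometric.
\end{proposition}
\begin{proof}
We treat bundles. For constructions, replace presentations by objects.

Suppose $\cE$ is not definable. There are countably many presentations in $\cF$, so we can choose models $M_n$ in toposes $\cS_n$ such that each presentation $(\cC,m)$ has $\cE(M_n)\not\simeq(L_{M_n})_\sharp\Sh(\cC,m)$ for infinitely many $n$. Let $\cQ$ be the colimit of the toposes $\cS_0\times\dots\times\cS_{k-1}\times\cF$ along the logical functors
\[
 (X_0,\dots,X_{k-1},X)\mapsto(X_0,\dots,X_{k-1},L_{M_k}X,X).
\]
It is a topos, and $G$ gives a model $M$ in it. Each $\cS_n$ is a direct factor of $\cQ$. The projection to it is therefore the inverse image of an open inclusion, and it takes $M$ to $M_n$.

A presentation of $\cE(M)$ is a finite diagram, so it comes from some stage $k$. Let $(\cC,m)$ be its component in $\cF$. For every $n\geq k$ its projection to $\cS_n$ is $L_{M_n}(\cC,m)$, which presents $\cE(M_n)$ by stability and~\eqref{eq:pb}. This contradicts the choice of the $M_n$.

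Now let $(\cC,m)$ define $\cE$, let $M$ be a model in $\cS$, and let $f\colon\cS'\to\cS$ be arbitrary. The diagram $(\cC,m)$ is given by finitely many higher-order formulae. Let $Y$ in $\cS'$ be the coproduct of the interpretations, at $f^*M$, of $\Omega$ and all the types that occur in those formulae or as constituents of their types. Take the hyperconnected--localic factorization (A4.6) of the morphism from $\cS'$ to the object classifier over $\cS$ that classifies $Y$. It gives $f\cong f'h$, with $f'\colon\cS''\to\cS$ bounded, where $h^*$ identifies $\cS''$ with a full subcategory of $\cS'$ that contains $Y$ and is closed under finite limits and subobjects.

If $X$ and $\pow X$ both lie in this subcategory, then $\pow X$ is the power object of $X$ there too. By induction our formulae have the same interpretation in both toposes, so $h^*L_{f'^*M}(\cC,m)\cong L_{f^*M}(\cC,m)$. Hence
$\cE(f^*M)\simeq h^\bullet\cE(f'^*M)\simeq f^\bullet\cE(M)$.
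\end{proof}

\subsection{Gluing}\label{sec:glue}

For a lex functor $K\colon\cA\to\cB$ between toposes, the \emph{gluing} $\Gl(K)$ is the topos of triples $(X,Y,\beta\colon Y\to KX)$; see~\cite{Wra74}, A2.1.12 and A4.5. Its projections are the inverse images of an open inclusion $o\colon\cA\to\Gl(K)$ and the complementary closed inclusion $c\colon\cB\to\Gl(K)$. The functor $o^*$ is logical, and $c^*o_*=K$. The nno is $(\N,\N,\beta)$, with $\beta$ defined by recursion. The power object of $(X,Y,\beta)$ has open part $\pow X$ and closed part
\[
 \{(s,t)\in\pow Y\times K\pow X\mid\forall y\in s.\ (\beta y,t)\in K(\in_X)\}.
\]
It follows that a logical functor $L$ out of $\cB$ induces a logical functor $\Gl(K)\to\Gl(LK)$, and one into $\cA$ induces a logical functor $\Gl(KL)\to\Gl(K)$.

The projections are jointly conservative AU-functors, so they detect universals. A model of $\thT$ in $\Gl(K)$ is thus a triple $(M_\cA,M_\cB,\eta)$ of two models and a map of diagrams $\eta\colon M_\cB\to KM_\cA$. Consequently any such $\eta$ extends to maps $Z(M_\cB)\to KZ(M_\cA)$, natural in $Z\in\AU{\thT}$.

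A geometric morphism $q\colon\cH\to\Gl(K)$ has an open part $q_1\colon\cH_1\to\cA$ and a closed part $q_0\colon\cH_0\to\cB$, its pseudopullbacks along $o$ and $c$. Then $\cH\simeq\Gl(\Phi)$ for the \emph{fringe functor} $\Phi=c^*o_*\colon\cH_1\to\cH_0$, and there is a natural $\lambda\colon q_0^*K\to\Phi q_1^*$ with
\[
 q^*(X,Y,\beta)=(q_1^*X,\ q_0^*Y,\ \lambda\circ q_0^*\beta).
\]
Conversely, this formula makes any triple $(q_1,q_0,\lambda)$ into a geometric morphism. The direct image of $(X',Y',\beta')$ has parts $q_{1*}X'$ and $q_{0*}Y'\times_{q_{0*}\Phi X'}Kq_{1*}X'$. For instance, each $f\colon\cB'\to\cB$ gives $\tilde f=(\Id,f,\Id)\colon\Gl(f^*K)\to\Gl(K)$.

\begin{lemma}\label{lem:gluepb}
Let $p=(p_1,p_0,\lambda)\colon\Gl(\Phi)\to\Gl(K)$ be bounded, where $\Phi\colon\cE_1\to\cE_0$. Let $f\colon\cB'\to\cB$, and let $h\colon f^\bullet\cE_0\to\cE_0$ be the projection. Then $\tilde f^\bullet\Gl(\Phi)$ is $\Gl(h^*\Phi)$, with structure morphism $(p_1,f^\bullet p_0,h^*\lambda)$.
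\end{lemma}
\begin{proof}
To lift a triple through $\tilde f$ is just to lift its closed part through $f$, since the other two components are then determined. The same holds for 2-cells between lifts. Hence, for any $q\colon\cH\to\Gl(\Phi)$, the following categories are naturally equivalent: lifts of $pq$ through $\tilde f$; lifts of $p_0q_0$ through $f$; lifts of $q_0$ through $h$; lifts of $q$ through $\tilde h$. So $\tilde h$ is the pseudopullback of $\tilde f$ along $p$.
\end{proof}

\section{Geometric constructions}\label{sec:constr}

\subsection{Free approximations}\label{sec:approx}

We shall approximate a topos by a lex functor whose values are built by AU constructions. Let $M_\cB$ be a model of $\thT$ in a topos $\cB$, and let $d$ range over the directed set of finite subgraphs of $\cB$ that contain the diagram $M_\cB$. A \emph{$d$-diagram} in a topos $\cS$ is a graph morphism $F\colon d\to\cS$ preserving those identities, commutative triangles, terminal objects and pullback squares of $\cB$ that lie in $d$. It is \emph{under} a model $M$ if it is equipped with a map of diagrams $M\to FM_\cB$.

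\begin{lemma}\label{lem:free}
There are a graph morphism $K_d\colon d\to\AU{\thT}$ and morphisms $\eta\colon X\to K_d(X(M_\cB))$, one for each node $X$, whose interpretation $K_d^M$ at any model $M$ in a topos is the initial $d$-diagram under $M$.
\end{lemma}
\begin{proof}
This is an instance of the construction of free models in AUs (\cite{PV07}, \cite[Section~2]{Vic19}), which we recall because we shall use it again. The $d$-diagrams are the models of a finite quasiequational theory. It has a sort for each object of $d$, an operator for each morphism, a constant for each terminal object and a partial pairing for each pullback. We adjoin the elements $x$ of the nodes as generators, with a relation for each edge $u$ saying that the operator for $u(M_\cB)$ takes the generator $x$ to the generator $u(x)$.

Terms are then lists over an alphabet that is an object of $\AU{\thT}$, and equations are pairs of terms. There are finitely many rule schemes, each with finitely many premisses. So the lists of equations whose head follows in one step from later entries form a subobject $R$. The derivations are the lists all of whose nonempty tails lie in $R$, and they form a pullback of $\mathsf{List}(R)$. The derivable equations form an image. We take $K_dY$ to be the quotient, by derivable equality, of the terms of sort $Y$ that are derivably defined. Operators act on terms, and they act on derivations by adding a step. In a topos, initiality follows by induction on derivations.
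\end{proof}

Each finite configuration in $\cB$ lies in all large $d$. So for a model $M$ in $\cS$ the $K_d^M$ assemble into a \emph{lex functor}, with a map of diagrams,
\[
 K^M\colon\cB\to\cS^\dagger,\qquad \eta\colon\Delta M\to K^MM_\cB.
\]
When $M=M_\cB$, the inclusion $d\to\cB$ is itself a $d$-diagram under $M$. Initiality gives maps $\varepsilon_d$ from $K_d^M$ to it, and hence a natural transformation $\varepsilon\colon K^M\to\Delta$ with $\varepsilon\eta=\Id$.

The main case is $\cB=\cF$ and $M=M_\cB=G$. There we have a model $\tilde G=(G,\Delta G,\eta)$ in $\Gl(K^G)$, and functors
\[
 \xymatrix{
  \Gl(K^G)\ar[r]^-{g^*} & \Gl(\Delta)\ar[r]^-{\tilde\Delta} & \Gl(\Id_{\cF^\dagger}) & \cF^\dagger.\ar[l]_-{\pi^*}
 }
\]
Here $g$ is the geometric morphism $(\Id,\Id,\varepsilon)$, $\tilde\Delta$ is the logical functor induced by $\Delta$, and $\pi$ is the geometric morphism with $\pi^*X=(X,X,\Id)$. Since $\varepsilon\eta=\Id$,
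\begin{equation}\label{eq:key}
 \tilde\Delta g^*\tilde G=\pi^*\Delta G.
\end{equation}

\subsection{Morphisms and objects}

\begin{lemma}\label{lem:graph}
Let $Z,Z'$ be objects of $\AU{\thT}$, and $e\colon Z(G)\to Z'(G)$ any morphism of $\cF$. Then the graph of $e$ is $R(G)$ for some subobject $R$ of $Z\times Z'$.
\end{lemma}
\begin{proof}
We may assume that $Z$ and $Z'$ are nodes. The morphism $L_{\tilde G}e$ has open part $e$, because $o^*$ is logical. Its closed part $e_0$ satisfies $K^Ge\circ\eta=\eta\circ e_0$, and composing with $\varepsilon$ shows that $e_0=\Delta e$. So $K_d^Ge\circ\eta=\eta\circ e$ for some $d$. As $\eta$ is split monic in $\cF$, we can take for $R$ the pullback of $K_de\circ\eta$ and $\eta$.
\end{proof}

\begin{theorem}\label{thm:objects}
A construction $X$ over $\thT$ is stable along bounded geometric morphisms iff there is an object $Z$ of $\AU{\thT}$ with $X(M)\cong Z(M)$ for all $M$.
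\end{theorem}
\begin{proof}
$\Leftarrow$: Inverse image functors are AU-functors.

$\Rightarrow$: By Proposition~\ref{prop:def} the construction is geometric, and is defined by an object $X$ of $\cF$. Write $X(\tilde G)=(X,X_0,\xi)$. The construction commutes with logical functors as well as inverse image functors, so~\eqref{eq:key} gives
\[
 (\Delta X,X_0,\varepsilon\xi)=\tilde\Delta g^*X(\tilde G)\cong X(\pi^*\Delta G)\cong\pi^*\Delta X.
\]
Thus $\varepsilon\xi$ is invertible, and $\varepsilon_d\colon K_d^GX\to X$ is split epi for some $d$. So $X$ is the coequalizer of the identity and an idempotent $e$ on $K_d^GX$. Let $R$ give the graph of $e$ as in Lemma~\ref{lem:graph}, and take $Z$ to be the coequalizer of the two projections $R\rightrightarrows K_dX$.
\end{proof}

\begin{example}\label{ex:ack}
In Lemma~\ref{lem:graph}, $e$ itself need not come from $\AU{\thT}$. For the empty context, Ackermann's function is a morphism $\N\to\N$ of $\cF$. However, the initial AU is Joyal's~\cite{Mai10}, in which the morphisms $\N\to\N$ are primitive recursive.
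\end{example}

\section{Geometric axioms}\label{sec:axioms}

A higher-order sentence about models of $\thT$ is a subterminal object $\varphi$ of $\cF$, and $M$ satisfies it if $L_M\varphi=1$. Our aim is to show that if $\varphi$ is preserved by inverse images and reflected by surjections, then it follows from the sequents that it implies. For this we must connect a model of those sequents to a model of $\varphi$ by geometric morphisms.

\subsection{A topos from a retraction}

\begin{lemma}\label{lem:retract}
Let $J\colon\cA\to\cB$ and $I\colon\cB\to\cA$ be lex functors between toposes, and $j\colon\Id\to IJ$ a natural transformation with monic components. Let $M_\cA$ and $M_\cB$ be models of $\thT$, with maps of diagrams $\alpha\colon M_\cA\to IM_\cB$ and $\beta\colon M_\cB\to JM_\cA$ such that $I\beta\circ\alpha=j$.

Then there are a model $M$ in a topos $\cR$, a geometric morphism $a\colon\cA\to\cR$ and a surjection $b\colon\cB\to\cR$, with $a^*M=M_\cA$ and $b^*M=M_\cB$.
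\end{lemma}
\begin{proof}
Let $\cR$ be the category of quadruples $(X,Y,\alpha\colon X\to IY,\beta\colon Y\to JX)$ with $I\beta\circ\alpha=j_X$. Morphisms are pairs commuting with $\alpha$ and $\beta$. The projections $a^*$ and $b^*$ have right adjoints
\[
 a_*X'=(X',JX',j,\Id),\qquad
 b_*Y'=(IY',\ Y'\times JIY',\ \langle\Id,j\rangle,\ \mathrm{pr}_2).
\]
Indeed, $s\colon X\to X'$ extends uniquely to the morphism $(s,Js\circ\beta)$, and $t\colon Y\to Y'$ extends uniquely to $(s,\langle t,Js\circ\beta\rangle)$ with $s=It\circ\alpha$.

So $\cR\to\cA\times\cB$ has a right adjoint. It also creates finite limits and reflects isomorphisms. Hence $\cR$ is the category of coalgebras for a lex comonad, and is an elementary topos (A4.2.1). Its nno is $(\N,\N,\alpha,\beta)$, with $\alpha$ and $\beta$ defined by recursion. In every object $\alpha$ is monic, since $j$ is, and therefore $b^*$ is faithful. The given data form a diagram $M$ in $\cR$, and it is a model because both its projections are.
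\end{proof}

The difficulty in applying this lemma is one of size. The functor $J$ must be faithful on all of $\cA$, including the values of $I$, while $I$ must take its values in $\cA$. We shall first define a substitute for $J$ on countable sets, and then extend it by a tripos.

\subsection{Nonstandard numbers}\label{sec:nonst}

Let $\cA$ be a well-pointed topos. Its global sections functor $\Gamma$ is conservative and preserves first-order logic. We may therefore treat its objects and morphisms as particular sets and functions, the \emph{$\cA$-sets} and \emph{$\cA$-functions}, which are closed under first-order definitions and quotients. For them, $\N$, $\pow$, ``list'' and ``countable'' are understood in the sense of $\cA$, and a countable set comes with an injection into $\N$. We do not assume that $\cA$ satisfies choice.

Call a topos $\cB$ \emph{$\cA$-small} if it is equipped with a lex functor $I\colon\cB\to\cA$ such that $\Gamma I$ is the global sections functor of $\cB$. Its hom-sets and subobject lattices are then $\cA$-sets, and any operation on them defined in the internal logic of $\cB$ is an $\cA$-function.

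\begin{lemma}\label{lem:small}
Each lex $K\colon\cB\to\cA$ factors as $K\cong IL$, with $L\colon\cB\to\cB'$ logical and $(\cB',I)$ an $\cA$-small topos.
\end{lemma}
\begin{proof}
This is the usual adjunction of constants. The category of pairs $(W,w)$ with $w\in KW$ is cofiltered. Let $\cB'$ be the colimit of the slices $\cB/W$ over it, along the pullback functors, which are logical. Let $I(Y\to W)$ be the fibre of $KY\to KW$ over $w$. A global element of $Y\to W$ in the colimit is represented by a pair $(W',w')$ over $(W,w)$ and a map $s\colon W'\to Y$ over $W$. It corresponds bijectively to the element $Ks(w')$ of that fibre.
\end{proof}

We now define a monic $U\rightarrowtail W$ in $\AU{\thT}$. Let $V$ be the coproduct of the nodes of $\thT$, number the edges as $u_4,\dots,u_k$, and put $W=\mathsf{List}(\N^4)\times\mathsf{List}(\N\times V)$. For $w=(w_1,w_2)\in W$, let $A_w$ be the algebra with binary operations $F_i$ ($i\in\N$), generated by $V$ and one more element $*$, subject to the following for all $x,y$.
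\begin{align*}
 &F_0(x,y)=x,\qquad F_1(x,y)=y,\\
 &F_a(F_b(x,y),F_c(x,y))=F_e(x,y) &&\text{for $(a,b,c,e)$ in $w_1$},\\
 &F_a(x,y)=v &&\text{for $(a,v)$ in $w_2$},\\
 &F_i(v,v)=u_i(v) &&\text{for $4\leq i\leq k$ and $v$ in the domain of $u_i$}.
\end{align*}
Let $U$ consist of those $w$ for which $F_2(*,*)=F_3(*,*)$ is derivable. It is an object of $\AU{\thT}$, by the construction in Lemma~\ref{lem:free} with $w$ as a parameter.

For the next two lemmas we assume the following situation.
\begin{itemize}
\item[(H)] $M_\cA$ is a model in a well-pointed topos $\cA$, and $M_\cB$ a model in a Boolean topos $\cB$. Both $V(M_\cA)$ and $V(M_\cB)$ are subobjects of $\N$. There are a lex functor $K\colon\cB\to\cA$ and a map of diagrams $\eta\colon M_\cA\to KM_\cB$ such that
$\eta_W^{-1}(KU(M_\cB))\subseteq U(M_\cA)$.
\end{itemize}
For an edge $u$, let $\bar u\colon\N\to\N$ be the $\cA$-function that agrees with $u(M_\cA)$ on its domain and with the successor elsewhere.

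\begin{lemma}\label{lem:nonst}
Assume \textup{(H)}. There is a logical functor from $\cB$ to a nondegenerate $\cA$-small Boolean topos $(\cB_0,I_0)$, taking $M_\cB$ to $M_0$, together with the following.
\begin{enumerate}
\item A functor $X\mapsto X^\circ$ from inhabited countable $\cA$-sets to $\cB_0$, preserving finite products. Its values are quotients of $\N$, and $f\mapsto f^\circ$ is an $\cA$-function of $f\colon\N^2\to\N$.
\item A map of diagrams $\iota\colon M_\cA\to I_0M_0$ and a morphism $\mu\colon V(M_0)\to\N^\circ$. They satisfy $\mu\circ\iota(n)=n^\circ$ for $n\in V(M_\cA)$, and $\bar u^\circ\circ\mu=\mu\circ u(M_0)$ on the domain of each edge $u$.
\item An ultrafilter $p_0$ on the Boolean algebra $2^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the $\cA$-set of lists $d=(f_0,\dots,f_n)$, $n\geq k$, of $\cA$-functions $\N^2\to\N$ in which $f_0,f_1$ are the projections, $f_2,f_3$ are the constants $0,1$, and $f_i(x,y)=\bar u_i(x)$ for $4\leq i\leq k$. It is directed by inclusion of the sets of entries. Let $\rho X$ be $X^D$ modulo agreement for all large $d$. This is a lex endofunctor of $\cA$, with a diagonal $X\to\rho X$. Apply Lemma~\ref{lem:small} to $\rho K$ to obtain $(\cB',I)$, and let $\iota$ be $\eta$ followed by the diagonal. The topos $\cB'$ is Boolean, since it receives a logical functor from $\cB$.

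For $d\in D$, let $w(d)\in W(M_\cA)$ list in order the quadruples with $f_a\langle f_b,f_c\rangle=f_e$, and the pairs $(a,v)$ such that $f_a$ is constant with value $v\in V(M_\cA)$. The set $\N$, with $F_i=f_i$ for $i\leq n$ and $F_i=f_0$ otherwise, satisfies the relations of $A_{w(d)}$. Since $0\neq1$, we have $w(d)\notin U(M_\cA)$. By (H), the family $(\eta w(d))_d$ is a global element $w$ of $W$ in $\cB'$ that does not factor through $U$.

Put $\N^\circ=A_w$, and let $\mu$ be the insertion of generators. The terms form an inhabited subobject of $\N$ in a Boolean topos, so $A_w$ is a quotient of $\N$. For $f\colon\N^2\to\N$, let $i(f)$ be the global element of $\N$ in $\cB'$ obtained by applying $\eta$ to the first position of $f$ in $d$ (or to $0$, if $f$ is absent). Put $f^\circ=F_{i(f)}$. This is an $\cA$-function of $f$.

By naturality on $\AU{\thT}$, $\eta$ preserves tuples, numerals and membership of lists. The relations of $A_w$ therefore give
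\[
 (f\langle g,h\rangle)^\circ=f^\circ\langle g^\circ,h^\circ\rangle.
\]
Using the quadruples $(a,0,1,i(f_a))$, they also give $f_a^\circ=F_a$ for $a\leq k$. Thus we have a functor on the full subcategory $\{\N,\N^2\}$ that preserves the product diagram. Every inhabited subset of $\N$ is canonically a retract of $\N$, so splitting idempotents extends it to all inhabited countable $\cA$-sets, preserving binary products. The object $1^\circ$ is then subterminal, and has a global element because $A_w$ does. This proves (1), and the last two relations of $A_w$ give (2).

The global elements $0^\circ$ and $1^\circ$ are different, since $w$ does not factor through $U$. In a Boolean topos, a proper filter on an enumerated Boolean algebra extends to an ultrafilter, by recursion along the enumeration. So the object $T$ of ultrafilters on $2^\circ$ is not initial. Let $\cB_0=\cB'/T$ and $I_0=I\Pi_T$. Pull back the data already constructed, and take $p_0$ to be the generic ultrafilter.
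\end{proof}

\subsection{A tripos of ultrafilters}

We use tripos theory in the following form (\cite{HJP80}, \cite[Chapter~2]{vO08}). Let $\trip$ be a contravariant functor from a topos to Boolean algebras. Suppose its reindexing maps have left adjoints, satisfying the Beck--Chevalley condition for pullbacks, and that there is a generic predicate, of which every predicate is a reindexing. Then the partial equivalence relations and functional relations of $\trip$ form an elementary topos. There is a lex functor $\nabla$ from the base to it, with $\Sub(\nabla-)\cong\trip$ naturally, and every object is a subquotient of a value of $\nabla$.

Our predicates will be sets of ultrafilters, as in Makkai's topos of types~\cite{Mak81} and in canonical extensions~\cite{Cou12}. We form the ultrafilters in $\cB_0$, on one countable algebra at a time.

\begin{lemma}\label{lem:tripos}
Assume \textup{(H)}, and take $\cB_0$ and $M_0$ from Lemma~\ref{lem:nonst}. There is a logical functor $L\colon\cB_0\to\cB_1$ such that $M_\cA$ and $LM_0$ satisfy the hypotheses of Lemma~\ref{lem:retract}.
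\end{lemma}
\begin{proof}
\emph{Ultrafilters.}
For a countable Boolean algebra $\Lambda$ in $\cA$, let $\Ult\Lambda$ be the object in $\cB_0$ of ultrafilters on $\Lambda^\circ$ whose preimage in $2^\circ$ is $p_0$. This is contravariant in $\Lambda$. It takes $2$ to $1$ and the trivial algebra to $0$. It takes surjections to monics, since surjections of countable sets split.

Suppose a homomorphism $a\colon\Lambda'\to\Lambda$ has a left adjoint $a_!$. Adjointness is equational, so $a_!^\circ\dashv a^\circ$. The following holds in the internal logic of $\cB_0$, for any filter $F$ on $\Lambda^\circ$ and any $q\in\Ult\Lambda'$:
\begin{equation}\label{eq:ult}
 \text{some $p\in\Ult\Lambda$ over $q$ contains $F$}\quad\Longleftrightarrow\quad a_!^\circ(F)\subseteq q.
\end{equation}
From left to right, use $x\leq a^\circ a_!^\circ x$. From right to left, if $x\in F$ and $y\in q$ then $x\wedge a^\circ y\neq0$, for otherwise $a_!^\circ x\leq\neg y$. These meets generate a proper filter, which extends to an ultrafilter because $\Lambda^\circ$ is enumerated.

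Now consider a commutative square of homomorphisms
\[
 \xymatrix{
  \Lambda'\ar[r]^{a}\ar[d]_{s} & \Lambda\ar[d]^{t}\\
  \Lambda_1'\ar[r]_{b} & \Lambda_1
 }
\]
in which $a$ and $b$ have left adjoints with $sa_!=b_!t$. Then
\begin{equation}\label{eq:amalg}
 \Ult\Lambda_1\to\Ult\Lambda\times_{\Ult\Lambda'}\Ult\Lambda_1'\quad\text{is epi.}
\end{equation}
Indeed, if $(p,q)$ is in the pullback and $x\in p$, then $b_!^\circ t^\circ x=s^\circ a_!^\circ x\in q$. So we can apply~\eqref{eq:ult} to $b$ and the filter generated by $t^\circ(p)$.

\emph{The tripos.}
For $(X,Y)$ in $\cA\times\cB_0$ define
\[
 \trip(X,Y)=\varinjlim_{\Lambda}\ \Sub(\Ult\Lambda\times Y),
\]
the directed colimit over the countable subalgebras $\Lambda$ of $\pow X$. To reindex along $(u,v)\colon(X,Y)\to(X',Y')$, choose $\Lambda\supseteq u^{-1}\Lambda'$ and pull back along $\Ult(u^{-1})\times v$.

Given finitely many $\cA$-functions, and countable algebras of subsets of their domains and codomains, we can enlarge the algebras to countable ones closed under inverse and direct image along those functions. This is closure under finitely many operations, so it needs no choice. For a pair $(\Lambda,\Lambda')$ closed in this sense for $u$, define $\exists_{(u,v)}$ as image along $\Ult(u^{-1})\times v$. By~\eqref{eq:amalg}, with $s$ and $t$ inclusions, this is compatible with enlarging the pair. Hence it is left adjoint to reindexing on the colimits. For a pullback square in $\cA\times\cB_0$, choose four algebras closed for its four $\cA$-functions. Then~\eqref{eq:amalg} applies again, and gives the Beck--Chevalley condition.

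Let $\Lambda_0\subseteq\pow\pow\N$ be generated by the sets $\{s\mid n\in s\}$ for $n\in\N$. We claim that the membership relation on $\Ult\Lambda_0$, as an element of $\trip(\pow\N,\pow\Ult\Lambda_0)$, is generic. Given $R\subseteq\Ult\Lambda\times Y$, enumerate $\Lambda$ as $(l_n)$ and define $u\colon X\to\pow\N$ by $u(x)=\{n\mid x\in l_n\}$. Then $u^{-1}$ maps $\Lambda_0$ onto $\Lambda$, so $\Ult\Lambda\to\Ult\Lambda_0$ is monic. If $v\colon Y\to\pow\Ult\Lambda_0$ classifies the image of $R$, then reindexing along $(u,v)$ gives back $R$.

Let $\cB_1$ be the topos of $\trip$, and put $J=\nabla(-,1)$ and $L=\nabla(1,-)$. Since $\trip(1,Y)=\Sub Y$, the functor $L$ preserves first-order logic and $\cB_1$ is nondegenerate. Since $\trip(0,1)$ is trivial, $J0=0$.

\emph{$L$ is logical.}
The comparison $L\pow Y\to\pow LY$ is monic, because extensionality is first-order. The object $\pow LY$ is injective and is a subquotient of some $\nabla(X,Y')$, so there is an epi $\nabla(X,Y')\to\pow LY$. This corresponds to a predicate $R(x,y',y)$, represented by a subobject of $\Ult\Lambda\times Y'\times Y$. The predicate
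\[
 \exists s\in\pow Y.\ \forall y\in Y.\ (y\in s\leftrightarrow R(x,y',y))
\]
is calculated in $\cB_0$ over $\Ult\Lambda\times Y'$, where it is true by comprehension. So the comparison is also epi. Thus $L$ is logical, and in particular $\cB_1$ has an nno.

\emph{The functor $I$.}
Fix $X$ and $Y$. An element of $\trip(X,Y)$ is represented by a Boolean algebra $\Lambda$ carried by a subset of $\N$, an embedding of it in $\pow X$, and a subobject of $\pow(\N^\circ)\times Y$ contained in $\Ult\Lambda\times Y$. The subobject $\Ult\Lambda$ of $\pow(\N^\circ)$ is defined, by a fixed internal formula, from $p_0$ and the morphisms $f^\circ$ for the operations of $\Lambda$ and the retraction onto it. By Lemma~\ref{lem:nonst}(1) it is an $\cA$-function of $\Lambda$. In the same way the graph of $\Ult(a)$ is an $\cA$-function of $a$. It follows that $\trip(X,Y)$ is an $\cA$-set, and that its Boolean operations, and reindexing and quantification along any fixed morphism, are $\cA$-functions.

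The global elements of a partial equivalence relation on $(X,Y)$ are the elements of $\trip(X,Y)$ that are equivalence classes for it, in the logic of $\trip$. Morphisms act on them by relational composition. Both descriptions are first-order in the operations just listed. So the global sections functor of $\cB_1$ lifts to a functor $I\colon\cB_1\to\cA$, which is lex because $\Gamma$ reflects finite limits.

For $x\in X$ let $j(x)$ be $Jx\colon1\to JX$. It is represented by a point of $\Ult\Lambda$ for the algebra $\Lambda$ generated by $\{x\}$, and is an $\cA$-function of $x$. Clearly $j$ is natural. If $x\neq x'$ then the equalizer of $Jx$ and $Jx'$ is $J0=0$, so $j$ is monic.

\emph{The models.}
Put $\alpha(n)=L(\iota(n))$. This is a map of diagrams $M_\cA\to ILM_0$.

To define $\beta$ we first construct a morphism $\kappa\colon L\N^\circ\to J\N$. An $\cA$-relation $R\subseteq X\times\N$ gives a function $r\colon\N\to\Lambda$ for some countable $\Lambda\subseteq\pow X$. Put
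\[
 \hat R=\{(p,z)\mid r^\circ(z)\in p\}\in\trip(X,\N^\circ).
\]
This is independent of $\Lambda$ and preserves Boolean operations. It takes reindexing along $u\times f$ to reindexing along $(u,f^\circ)$. By~\eqref{eq:ult} for principal filters, it takes image along $u\times\Id$ to $\exists_{(u,\Id)}$.

The diagonal $\delta\subseteq\N\times\N$ is total and single-valued as a relation from the second factor to the first. For each $f\colon\N\to\N$, its image along $f\times\Id$ equals its preimage along $\Id\times f$. These statements use only the operations just considered. Hence $\hat\delta$ is the graph of a morphism $\kappa$, and
\[
 Jf\circ\kappa=\kappa\circ Lf^\circ\qquad\text{for every $\cA$-function $f\colon\N\to\N$.}
\]

If $u$ is the identity edge on a node $X$, then $X(M_\cA)$ is the equalizer of $\bar u$ and the identity. So by Lemma~\ref{lem:nonst}(2), $\kappa\circ L\mu$ restricts to $\beta\colon LX(M_0)\to JX(M_\cA)$. The same equations for the other edges make $\beta$ a map of diagrams. Finally, taking $f$ constant gives $\kappa\circ Ln^\circ=Jn$, whence $\beta\circ\alpha(n)=j(n)$.
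\end{proof}

\subsection{Axioms as sequents}

We need two standard facts. First, for any object $X$ of a topos there is a surjection $f$ from a Boolean topos such that $f^*X$ embeds in $\N$. To get it, adjoin an enumeration of $X+1$, which gives an open surjection~\cite[V.3]{JT84}; pass to a Boolean cover (A4.5.23); and take least preimages. Second, every nondegenerate Boolean topos has a logical functor to a well-pointed topos~\cite[Section~3.2]{Fre72}.

\begin{theorem}\label{thm:axioms}
Let $\varphi$ be a higher-order sentence about models of $\thT$. Suppose that for every geometric morphism $f\colon\cS'\to\cS$ and every model $M$ in $\cS$,
\begin{enumerate}
\item if $M$ satisfies $\varphi$ then so does $f^*M$, and
\item if $f$ is a surjection and $f^*M$ satisfies $\varphi$, then so does $M$.
\end{enumerate}
Then there is a sequent that has the same models as $\varphi$ in every topos.
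\end{theorem}
\begin{proof}
For a sequent $m$, let $[m]$ be the truth value in $\cF$ of ``$m(G)$ is invertible''. Let $\Sigma$ be the set of sequents with $\varphi\leq[m]$. It is closed under finite coproducts, and $[m+m']=[m]\wedge[m']$. Suppose that no $m\in\Sigma$ has $[m]\leq\varphi$. Then in the filtered colimit of the slices $\cF/[m]$, $m\in\Sigma$, the image of $G$ satisfies $\Sigma$ but not $\varphi$. Cover that topos by a Boolean topos $\cS$ in which $V$ embeds in $\N$. The resulting model $M$ still satisfies $\Sigma$, and by (2) it does not satisfy $\varphi$.

Cover $\cF/\varphi$ in the same way by $\cB$. The resulting model $M_\cB$ satisfies $\varphi$, by (1). Since the cover is a surjection, every sequent satisfied by $M_\cB$ belongs to $\Sigma$.

Apply Lemma~\ref{lem:free} to $M_\cB$, using an equivalence extension of $\thT$ in which the monic $U\rightarrowtail W$ of Section~\ref{sec:nonst} is an edge. Let $U_d\subseteq W$ be the preimage under $\eta$ of the image of $K_d(U(M_\cB))\to K_d(W(M_\cB))$. At the model $M_\cB$ the map $\varepsilon_d$ shows that $U_d\subseteq U$. So the sequent $U_d\cap U\rightarrowtail U_d$ is in $\Sigma$, and holds at $M$. As this is so for all $d$, the functor $K^M\colon\cB\to\cS^\dagger$ satisfies
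\[
 \eta_W^{-1}(K^MU(M_\cB))\subseteq U(\Delta M).
\]

The topos $\cS^\dagger$ is Boolean and $\Delta M$ does not satisfy $\varphi$, so the slice over $\neg L_{\Delta M}\varphi$ is nondegenerate. Take a logical functor from that slice to a well-pointed topos $\cA$, and let $M_\cA$ be the image of $\Delta M$. Then (H) holds, and $M_\cA$ does not satisfy $\varphi$.

On the other hand, the model $LM_0$ of Lemma~\ref{lem:tripos} satisfies $\varphi$, since it is the image of $M_\cB$ under a logical functor. By (2), so does the model in $\cR$ given by Lemma~\ref{lem:retract}. By (1), so does $M_\cA$, a contradiction.
\end{proof}

\section{Spaces as context extensions}\label{sec:spaces}

We now turn to bundles. Theorem~\ref{thm:axioms} will deal with bundles of subtoposes, so the remaining task is to embed a geometric bundle in the classifiers of a context extension. An arbitrary site will not do for this, since its generators need not be preserved by change of base. We use the functor $K^G$ to replace them by generators that are.

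\subsection{Geometric generators}

\begin{proposition}\label{prop:gen}
Let $p\colon\cE\to\cF$ define a geometric bundle over $\thT$. There are an object $Z$ of $\AU{\thT}$ and a morphism $H\to p^*Z(G)$ in $\cE$, whose images $H(M)$ in $\cE(M)$ have the following properties.
\begin{enumerate}
\item For each $f\colon\cS'\to\cS$ and each $M$ in $\cS$, there is an equivalence $\cE(f^*M)\simeq f^\bullet\cE(M)$ over $\cS'$ under which $H(f^*M)$ is isomorphic, over $Z$, to the inverse image of $H(M)$.
\item Each $H(M)$ is a bound. If $p$ is localic, it is moreover a base indexed by $Z(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a subcanonical presentation $(\cC,m)$ of $\cE$, with $\cC$ a poset if $p$ is localic, and let $i\colon\cE\to\widehat{\cC}$ be the inclusion. We underline constant presheaves. Let $y\to\underline{C_0}$ be the family of representables, whose total object is the object of morphisms of $\cC$, and put $Y=i^*y$. Subcanonicity says that $y$ is the pullback of $i_*Y\to i_*p^*C_0$ along the unit $\underline{C_0}\to i_*p^*C_0$.

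\emph{A family attached to a lex functor.}
Let $K\colon\cF\to\cS$ be any lex functor, equipped with a model $\tilde M=(G,M,\eta)$ in $\Gl(K)$. The presentation $L_{\tilde M}(\cC,m)$ has open part $(\cC,m)$. Let $(\cC',m')$ be its closed part, and $\gamma\colon\cC'\to K\cC$ the structure functor. So $\cE(\tilde M)$ has open part $\cE$ and closed part $p_K\colon\cE_K=\Sh(\cC',m')\to\cS$. Define
\[
 r\colon\cE_K\hookrightarrow\widehat{\cC'}\xrightarrow{\ \gamma\ }\widehat{K\cC},
 \qquad H_K=r^*Ky\to p_K^*KC_0.
\]
Note that $Ky$ is the family of representables on $K\cC$. For a logical functor $L$ out of $\cS$, the induced functor $\Gl(K)\to\Gl(LK)$ is logical, and so
\begin{equation}\label{eq:logical}
 (\cE_{LK},H_{LK})\simeq L_\sharp(\cE_K,H_K).
\end{equation}

We can also describe $H_K$ without reference to $\cC'$. A presheaf on $L_{\tilde M}\cC$ consists of presheaves $Q$ on $\cC$ and $Q'$ on $\cC'$, with a map $Q'\to\gamma^*KQ$. So the presheaf topos is $\Gl(\gamma^*K)$. In its subtopos $\cE(\tilde M)$, direct image along $o$ is calculated as for presheaves, and $c^*$ commutes with sheafification. Hence the fringe functor of $\cE(\tilde M)$ is
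\begin{equation}\label{eq:fringe}
 \Phi=r^*Ki_*,
\end{equation}
and $\lambda\colon p_K^*K\to\Phi p^*$ is got by applying $r^*K$ to the units $\underline{X}\to i_*p^*X$. Since $r^*K$ is lex, we have a pullback
\begin{equation}\label{eq:H}
 \vcenter{\xymatrix{
  H_K\ar[r]\ar[d] & \Phi Y\ar[d]\\
  p_K^*KC_0\ar[r]_{\lambda} & \Phi p^*C_0.
 }}
\end{equation}

\emph{Change of base.}
Let $f\colon\cS'\to\cS$, and equip $f^*K$ with the model $\tilde f^*\tilde M$. By geometricity and Lemma~\ref{lem:gluepb} there is an equivalence
$\cE(\tilde f^*\tilde M)\simeq\Gl(h^*\Phi)$
over $\Gl(f^*K)$, where $h\colon f^\bullet\cE_K\to\cE_K$ is the projection. On the open parts it restricts to some autoequivalence $\sigma$ of $\cE$ over $\cF$. Now $(L_{\tilde f^*\tilde M})_\sharp\sigma$ is an autoequivalence of $\cE(\tilde f^*\tilde M)$ that also restricts to $\sigma$, since $o^*L_{\tilde f^*\tilde M}\cong\Id$. After composing with its inverse, we may assume that our equivalence is the identity on the open parts. It then identifies the pullbacks~\eqref{eq:H} on the two sides, so that
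\begin{equation}\label{eq:geom}
 (\cE_{f^*K},H_{f^*K})\simeq f^\bullet(\cE_K,H_K).
\end{equation}

\emph{Generation.}
From now on let $K=K^G$ and $\tilde M=\tilde G$, as in Section~\ref{sec:approx}. Apply $\tilde\Delta g^*$ to the presentation $L_{\tilde G}(\cC,m)$. The result has open part $\Delta(\cC,m)$, closed part $(\cC',m')$ and structure functor $\varepsilon\gamma$. By the calculation that gave~\eqref{eq:fringe}, the topos it presents has fringe functor
\[
 \Phi'=r^*\varepsilon^*i'_*\colon\cE(\Delta G)\to\cE_K,
\]
where $i'$ is the inclusion of $\cE(\Delta G)$ in $\widehat{\Delta\cC}$, and $\varepsilon^*$ is restriction along $\varepsilon\colon K\cC\to\Delta\cC$. Its transformation $\lambda'$ is again given by the units. On the other hand, by geometricity and~\eqref{eq:key} this topos is
\[
 \tilde\Delta_\sharp g^\bullet\cE(\tilde G)\simeq\cE(\pi^*\Delta G)\simeq\pi^\bullet\cE(\Delta G).
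\]
The last is the arrow category of $\cE(\Delta G)$, whose fringe functor and transformation are identities. Therefore $\Phi'$ is an equivalence and $\lambda'$ is invertible.

In particular every object of $\cE_K$ is isomorphic to one of the form $r^*Q$. As $Ky$ is a bound for $\widehat{K\cC}$, it follows that $H_K$ is a bound for $\cE_K$.

If $\cC$ is a poset then so are $\cC'$ and $K\cC$, and $H_K\to p_K^*KC_0$ is monic. Let $O=p_{K*}\Omega$. The generic open, a subobject of $p_K^*O$, corresponds under $\lambda'$ to $\Phi'R$ for some subobject $R$ of the constant sheaf on $O$. Pulling $i'_*R$ back along the unit, we see that it is $r^*Q$ for a subobject $Q$ of $\underline{O}$ in $\widehat{K\cC}$. Such a $Q$ is an $O$-indexed family of down-sets, each the join of the representables that it contains. Hence $H_K$ is a base.

\emph{Choice of a component.}
By geometricity, $\cE_K=c^\bullet\cE(\tilde G)\simeq\cE(\Delta G)=\Delta_\sharp\cE$. Fix such an equivalence. It turns $H_K$ into a family of morphisms $H_d\to p^*K_d^GC_0$ in $\cE$. By Section~\ref{sec:pres}, property (2) holds for $H=H_d$ and $Z=K_dC_0$ whenever $d$ is large. We claim that the same is true of (1).

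For each $d$ choose $f_d\colon\cS'_d\to\cS_d$ and a model $M_d$ in $\cS_d$, forming a counterexample to (1) for $H_d$ if there is one. Let $f\colon\cS'\to\cS$ be the filter product of the $f_d$. The functors $L_{M_d}$ and $L_{f_d^*M_d}$ induce logical functors $L\colon\cF^\dagger\to\cS$ and $L'\colon\cF^\dagger\to\cS'$. Because $K_d$ and $\eta$ lie in $\AU{\thT}$, we have $L'K\cong f^*LK$, compatibly with the models. So~\eqref{eq:logical} and~\eqref{eq:geom} give
\[
 L'_\sharp(\cE_K,H_K)\simeq f^\bullet L_\sharp(\cE_K,H_K).
\]
For all large $d$ this yields an equivalence as in (1), for $H_d$, $f_d$ and $M_d$. Hence for large $d$ there was no counterexample.
\end{proof}

\subsection{Bundles from extensions}

Call a bundle $\cE$ over $\thT$ \emph{arithmetic} if there is a context extension $\thT\subset\thT_1$ such that $\cE(M)\simeq\cS[\thT_1/M]$ over $\cS$, for all $\cS$ and $M$.

\begin{lemma}\label{lem:sub}
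A geometric bundle in which every $\cE(M)\to\cS$ is an inclusion is arithmetic.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:def} the bundle is defined by $\cE(G)$, which is a subtopos of $\cF$. Present it as $\Sh(1,n)$ for a monic $n$ of $\cF$, and let $\varphi$ say that $n$ is invertible. For $f\colon\cS'\to\cS$, the model $f^*M$ satisfies $\varphi$ iff $\cE(f^*M)$ is the whole of $\cS'$. By geometricity this happens iff $f$ factors through $\cE(M)$, that is, iff $f^*L_Mn$ is invertible. So $\varphi$ satisfies both hypotheses of Theorem~\ref{thm:axioms}. Let $\thT_1$ impose the sequent obtained there. Then $\cE(M)$ has the universal property of $\cS[\thT_1/M]$.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $\cE$ be a bundle over $\thT$ and $\thT\subset\thT'$ an extension. Suppose we have localic morphisms $h(M)\colon\cE(M)\to\cS[\thT'/M]$ over $\cS$ such that, whenever $M_1\cong f^*M$, $h(M_1)$ is equivalent over $\cS'[\thT'/M_1]$ to $f^\bullet h(M)$. For a model $M'$ of $\thT'$ in $\cS$, with reduct $M$, let $\cE'(M')$ be the pseudopullback of $h(M)$ along the section that classifies $M'$.

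Then $\cE'$ is a geometric bundle over $\thT'$. If it is arithmetic, so is $\cE$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:vickers}, the section classifying $f^*M'$ is the pseudopullback of the one classifying $M'$. So geometricity follows by pasting pseudopullbacks.

Now let $q\colon\cS_1=\cS[\thT'/M]\to\cS$, and let $M'$ be the generic model in $\cS_1$. Its classifying section is the diagonal $\cS_1\to\cS_1\times_\cS\cS_1$, while $h(q^*M)$ is the pseudopullback of $h(M)$ along a projection. Hence $\cE'(M')\simeq\cE(M)$ over $\cS_1$. If $\cE'$ is given by $\thT'\subset\thT_1$, then
\[
 \cE(M)\simeq\cS_1[\thT_1/M']\simeq\cS[\thT_1/M].
\]
The last equivalence holds because, for any $s\colon\cH\to\cS_1$, the lifts of $s$ to either topos are the expansions of $s^*M'$ to $\thT_1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a bundle $\cE$ over a context $\thT_0$, the following are equivalent.
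\begin{enumerate}
\item There is a context extension $\thT_0\subset\thT_1$ such that $\cE(M)\simeq\cS[\thT_1/M]$ over $\cS$, for every model $M$ of $\thT_0$ in every topos $\cS$.
\item $\cE$ is stable along all geometric morphisms.
\item $\cE$ is stable along bounded geometric morphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is Vickers's Theorem~\ref{thm:vickers}, and (2)$\Rightarrow$(3) is trivial.

Assume (3). By Proposition~\ref{prop:def}, $\cE$ is definable and geometric. Take $H$ from Proposition~\ref{prop:gen}, extend $\thT_0$ to $\thT'$ by adjoining an object, and let $h(M)\colon\cE(M)\to\cS[\thT'/M]$ classify $H(M)$. It is localic because $H(M)$ is a bound, and Proposition~\ref{prop:gen}(1) supplies the other hypothesis of Lemma~\ref{lem:fibres}. We obtain a geometric bundle $\cE'$ over $\thT'$ whose values are localic.

Apply Propositions~\ref{prop:def} and~\ref{prop:gen} again, this time to $\cE'$, to get a base $H'$ indexed by an object $Z$ of $\AU{\thT'}$. Extend $\thT'$ to $\thT''$ by adjoining a subobject of $Z$. The classifier $\cS[\thT''/M']$ is the topos of sheaves for the free frame on $Z(M')$. The morphism to it that classifies $H'(M')$ corresponds to a surjection of frames, so it is an inclusion. Lemma~\ref{lem:fibres} now gives a geometric bundle $\cE''$ over $\thT''$ whose values are inclusions.

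By Lemma~\ref{lem:sub}, $\cE''$ is arithmetic. By Lemma~\ref{lem:fibres}, so is $\cE'$, and then so is $\cE$.
\end{proof}

Condition (3) is useful because it often follows formally from a universal property among bounded toposes.

\begin{example}
Let $\thT_1$ and $\thT_2$ be extensions of $\thT_0$, and suppose that every $\cS[\thT_1/M]$ is exponentiable among bounded $\cS$-toposes. For bounded $f\colon\cS'\to\cS$, the bounded $\cS'$-toposes form a slice of the bounded $\cS$-toposes, so $f^\bullet$ preserves exponentials. Hence there is one extension $\thT_0\subset\thT_3$ with
\[
 \cS[\thT_2/M]^{\cS[\thT_1/M]}\simeq\cS[\thT_3/M]
\]
for all $\cS$ and $M$. No uniform proof of exponentiability, and no site for the exponential, has to be supplied.
\end{example}

\section{Conclusion}

Contexts were introduced as a sufficient means of describing spaces independently of a base topos. Theorem~\ref{thm:main} shows that they describe every bundle that exists over all bases and is stable under change of base. In particular each such bundle has a finite description, and up to equivalence there are only countably many over a given context. Theorems~\ref{thm:objects} and~\ref{thm:axioms} give the corresponding statements for sets and for axioms.

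These results concern what AUs can express. They do not say that AUs can prove everything that holds in all toposes, and Example~\ref{ex:ack} shows that they cannot. Also, we have identified bundles up to equivalence at each model. If a bundle comes with a chosen coherent system of equivalences, we have not compared that system with the one carried by the classifiers. Such a comparison would be the next step towards describing the whole 2-category of base-independent spaces in terms of contexts.

\end{document}
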